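\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{result}{Result}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Epicyclic Frequencies for Ultracompact Objects\\ without Reflection Symmetry or Circularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize
Known relations between epicyclic frequencies and energy conditions assume a circular spacetime and, for timelike circular orbits (TCOs), also a $\mathbb{Z}_2$ symmetry. In this paper, we remove both assumptions. Each non-degenerate light-ring (LR) is the endpoint of a unique family of TCOs, whose location and stability we determine. The energy conditions no longer forbid maxima of the effective potential, but they force a gyroscopic term strong enough to remove every exponential instability there. Hence fully unstable LRs (TCOs) still violate the null (strong) energy condition, a fact that we prove in every dimension. The stable LR theorem for horizonless objects thereby extends, at the linear level, to non-circular spacetimes. It does not extend at the non-linear level: we construct a smooth horizonless object, obeying the dominant and strong energy conditions, with exactly two LRs, both non-degenerate and both Lyapunov unstable.
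\end{abstract}

\tableofcontents

\section{Introduction}

Much of what can be observed near an ultracompact object is governed by its circular geodesics. Light-rings (LRs) shape the shadow and the early ringdown, while timelike circular orbits (TCOs) guide accretion discs and slow inspirals. Their stability also bears on the viability of the object, since stably trapped light makes linear waves decay very slowly~\cite{Keir}. It is therefore useful to know which properties of these orbits follow from general principles alone.

Let us recall three lines of work. In the first, Cunha, Berti and Herdeiro~\cite{CBH} proved that the non-degenerate LRs of a horizonless object come in pairs, formed by a saddle and an extremum of an effective potential. They also showed that the null energy condition (NEC) makes the extremum a minimum, hence a stable LR. Degenerate LRs are an exception~\cite{Hod}, and the count for black holes was given in~\cite{CH}.

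The second line concerns TCOs in the equatorial plane of a $\mathbb{Z}_2$ symmetric object. Their location and radial stability near a LR were found in~\cite{DHR}. Delgado~\cite{Delgado} added the vertical stability and, extending the static result of~\cite{Vieira}, related the sum of the squared epicyclic frequencies to the Ricci tensor. He concluded that a LR (TCO) which is unstable in both directions violates the NEC (the strong energy condition, SEC). The case without $\mathbb{Z}_2$ symmetry, in which circular orbits leave the equator~\cite{Datta,Chen}, was left open.

The third line is recent and concerns LRs. Shipley~\cite{Shipley} showed, without $\mathbb{Z}_2$ symmetry, that the squared frequencies of a LR are $\Phi_{00}\pm|\Psi_0|$, in terms of Newman--Penrose scalars adapted to it. Paithankar and Kolekar~\cite{PK} carried the argument of~\cite{CBH} to modified gravity and higher dimensions.

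All these general theorems assume that the spacetime is \emph{circular}, that is, invariant under $(t,\varphi)\to(-t,-\varphi)$. This is a restriction on the matter, and it fails, for instance, in stars with meridional currents~\cite{Birkl}. What remains true if only stationarity and axisymmetry are kept?

We shall answer this question for both null and timelike orbits. The new ingredient is a \emph{twist}, which acts on the perturbations as a magnetic field. It invalidates the usual argument, because the energy conditions now allow maxima of the potential. A magnetic field can stabilise a maximum, as is well known in mechanics~\cite{Kirillov,Mohandas}. Our main observation is that, in gravity, the energy conditions imply that the twist always reaches the threshold for this to happen. We then show that such maxima do occur, and that they need not be stable beyond linear order.

The plan is the following. Section~\ref{S2} derives the equation for the perturbations. Section~\ref{S3} finds the TCOs near a LR (Result~\ref{R1}). Section~\ref{S4} relates the frequencies to the energy conditions, in four dimensions (Result~\ref{R2}) and in any dimension (Result~\ref{R3}). Section~\ref{S5} extends the theorem of~\cite{CBH} (Result~\ref{R4}) and shows that the extension cannot be made non-linear (Result~\ref{R5}). Section~\ref{S6} concludes.

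\section{Epicyclic frequencies of generic circular orbits}\label{S2}

Consider a smooth spacetime of signature $(-,+,\dots,+)$ with commuting Killing fields $\partial_t$ and $\partial_\varphi$. We write $y^A=(t,\varphi)$ and call the remaining coordinates $x^a$, $a=1,\dots,n$. We take $n=2$ except in Section~\ref{S43}. As usual, we work in the region where
\begin{equation}\label{region}
g_{\varphi\varphi}>0~,\qquad B\equiv g_{t\varphi}^2-g_{tt}g_{\varphi\varphi}>0~.
\end{equation}
The most general such metric is
\begin{equation}\label{metric}
ds^2=\gamma_{AB}\,\vartheta^A\vartheta^B+h_{ab}\,dx^adx^b~,\qquad \vartheta^A=dy^A+\mathcal{A}^A_a\,dx^a~,
\end{equation}
where all coefficients depend only on $x$, the block $\gamma_{AB}=g_{AB}$ is Lorentzian, and $h_{ab}$ is positive definite. Circularity means, locally, that $F^A_{ab}\equiv\partial_a\mathcal{A}^A_b-\partial_b\mathcal{A}^A_a$ vanishes. We assume neither this nor any reflection symmetry.

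A \emph{circular orbit} is a causal geodesic tangent to a Killing field $k=\partial_t+\Omega\,\partial_\varphi$, with $\Omega$ constant. Set
\begin{equation}
\beta(x,\Omega)\equiv-k^\mu k_\mu=-g_{tt}-2\Omega g_{t\varphi}-\Omega^2g_{\varphi\varphi}~.
\end{equation}
Killing's equation gives $\nabla_kk=\frac12\nabla\beta$, which is orthogonal to both Killing fields. The circular orbits are thus the solutions of
\begin{equation}\label{crit}
\partial_a\beta=0~,
\end{equation}
with $\beta=0$ for LRs and $\beta>0$ for TCOs. Along them, $t$ is an affine parameter. Derivatives $\partial_a$ are always taken at fixed $\Omega$.

\subsection{Coupled epicyclic frequencies}

At fixed conserved momenta $p_A=(-E,L)$, geodesics follow from the Hamiltonian
\begin{equation}\label{ham}
\tfrac12h^{ab}\,(p_a-p_A\mathcal{A}^A_a)(p_b-p_B\mathcal{A}^B_b)+V~,\qquad V\equiv\tfrac12\gamma^{AB}p_Ap_B~.
\end{equation}
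This describes a particle in the potential $V$ and the magnetic field $p_AF^A_{ab}$. A circular orbit is an equilibrium, with $p_A=\gamma_{AB}k^B$. Choosing $h_{ab}=\delta_{ab}$ at the orbit, a small displacement $\xi^a$ obeys
\begin{equation}\label{lin}
\ddot\xi+2W\dot\xi+M\xi=0~,\qquad M_{ab}\equiv\partial_a\partial_bV~,\qquad W_{ab}\equiv-\tfrac12\,p_AF^A_{ab}~,
\end{equation}
where, to this order, the dot is $d/dt$. We call the orbit \emph{non-degenerate} if $\det M\neq0$. In that case, a small change of $p_A$ only shifts the centre of the motion.

The \emph{epicyclic frequencies} are the values of $\nu$ for which Eq.~\eqref{lin} has a solution proportional to $e^{i\nu t}$. They come in $n$ pairs $\pm\nu$, which we call modes. A mode is \emph{unstable} if $\nu$ is not real. The orbit is \emph{fully unstable} if all modes are unstable, \emph{spectrally stable} if none is, and \emph{linearly stable} if all solutions of Eq.~\eqref{lin} are bounded.

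For $n=2$, let $w\equiv W_{12}$ be the \emph{twist} and let $\lambda_1,\lambda_2$ be the eigenvalues of $M$. The squared frequencies $\nu_\pm^2$ solve $(\lambda_1-\nu^2)(\lambda_2-\nu^2)=4w^2\nu^2$, so
\begin{equation}\label{vieta}
\nu_+^2+\nu_-^2=\tr M+4w^2~,\qquad \nu_+^2\,\nu_-^2=\det M~.
\end{equation}
A minimum of $V$ ($M>0$) is linearly stable, because $|\dot\xi|^2+\xi\cdot M\xi$ is conserved. A saddle ($\det M<0$) has exactly one unstable mode. At a maximum ($M<0$), put $2w_\pm=\sqrt{-\lambda_1}\pm\sqrt{-\lambda_2}$. Eq.~\eqref{vieta} becomes
\[
\nu_+^2+\nu_-^2=4w^2-2w_+^2-2w_-^2~,\qquad (\nu_+^2-\nu_-^2)^2=16\,(w^2-w_+^2)(w^2-w_-^2)~.
\]
If $|w|>w_+$, the $\nu_\pm^2$ are positive and distinct, and the maximum is linearly stable. If $|w|<w_+$, they are both non-real or both negative, and it is fully unstable.

On the equator of a $\mathbb{Z}_2$ symmetric object, $w=0$ and $M$ is diagonal. The $\nu_\pm$ are then the radial and vertical frequencies of~\cite{Delgado}.

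\subsection{Null and timelike particles}

Let $q_{aA}\equiv(\partial_a\gamma_{AB})k^B$ and $c_a\equiv q_{a\varphi}=\partial_ag_{t\varphi}+\Omega\,\partial_ag_{\varphi\varphi}$. Eq.~\eqref{crit} says that $q_{aA}k^A=0$, so $q_{at}=-\Omega c_a$. Consequently,
\begin{equation}\label{qq}
\gamma^{AB}q_{aA}q_{bB}=\frac{\beta}{B}\,c_ac_b~.
\end{equation}
Differentiating $\gamma^{AB}$ twice gives $M_{ab}=-\frac12k^Ak^B\partial_a\partial_b\gamma_{AB}+\gamma^{AB}q_{aA}q_{bB}$, that is,
\begin{equation}\label{M}
M_{ab}=\frac12\,\partial_a\partial_b\beta+\frac{\beta}{B}\,c_ac_b~.
\end{equation}
This formula covers null and timelike particles at once.

For null particles it is convenient to factorise $\beta=-g_{\varphi\varphi}(\Omega-H_+)(\Omega-H_-)$, using the potentials of~\cite{CBH},
\begin{equation}
H_\pm\equiv\frac{-g_{t\varphi}\pm\sqrt B}{g_{\varphi\varphi}}~.
\end{equation}
The LRs of each sense of rotation are the critical points of $H_\pm$. At a LR,
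\begin{equation}\label{MLR}
\Omega=H_\pm~,\qquad L=\pm\sqrt B~,\qquad M_{ab}=\pm\sqrt B\;\partial_a\partial_bH_\pm~.
\end{equation}

\section{Connection between light-rings and timelike orbits}\label{S3}

Take a non-degenerate LR at $x_0$, with angular velocity $\sigma$. At the LR, the derivatives of $\partial_a\beta$ with respect to $x^b$ and $\Omega$ are $2M_{ab}$ and $-2c_a$. By the implicit function theorem, the solutions of Eq.~\eqref{crit} near $(x_0,\sigma)$ form a single smooth curve $x(\Omega)$, with $x'(\sigma)=M^{-1}c$.

Along this curve, $d\beta/d\Omega=\partial_\Omega\beta=-2(g_{t\varphi}+\Omega g_{\varphi\varphi})$. With $L=\pm\sqrt B$ evaluated at the LR, we find
\begin{equation}
\beta=-2L\,(\Omega-\sigma)+\mathcal{O}\big((\Omega-\sigma)^2\big)~.
\end{equation}
Thus one half of the curve consists of TCOs, and the other half is spacelike.

To find $c$, differentiate the identity $(g_{t\varphi}+\Omega g_{\varphi\varphi})^2=B-g_{\varphi\varphi}\beta$ at the LR. This gives $2Lc_a=\partial_aB$, and therefore
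\begin{equation}\label{shift}
x-x_0=-\frac{\beta}{4B}\,M^{-1}\nabla B+\mathcal{O}(\beta^2)~.
\end{equation}
Moreover, $M$ and $W$ are continuous along the curve, by Eqs.~\eqref{lin} and~\eqref{M}. Hence the frequencies of the TCOs tend to those of the LR, and every strict inequality used in the classification of Section~\ref{S2} persists near the LR.

Without an equator, ``inwards'' and ``outwards'' need an invariant meaning. We use $\sqrt B$, which is the cylindrical radius in flat space. Suppose that $\nabla B\neq0$, and let $M_\perp=M_{ab}e^ae^b$, where $e$ is a unit vector orthogonal to $\nabla B$. Eq.~\eqref{shift} gives
\begin{equation}
B(x)-B(x_0)=-\frac{\beta\,|\nabla B|^2}{4B}\,\frac{M_\perp}{\det M}+\mathcal{O}(\beta^2)~.
\end{equation}
We have obtained the following.

\begin{result}\label{R1}
A non-degenerate LR is the endpoint of exactly one family of TCOs, given by Eq.~\eqref{shift}. Their epicyclic frequencies converge to those of the LR. Close to the LR the following structures occur, where the statements on location assume $\nabla B\neq0$.
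\begin{itemize}
\item The LR is a minimum. The TCOs lie inwards and are linearly stable.
\item The LR is a saddle. The TCOs have exactly one unstable mode, and they lie
\begin{itemize}
\item outwards, if $M_\perp>0$;
\item inwards, if $M_\perp<0$.
\end{itemize}
\item The LR is a maximum. The TCOs lie outwards, and they are
\begin{itemize}
\item fully unstable, if $|w|<w_+$;
\item linearly stable, if $|w|>w_+$.
\end{itemize}
\end{itemize}
\end{result}

With $\mathbb{Z}_2$ symmetry and $\partial_rB>0$, the first four structures reduce to those of~\cite{Delgado}. The fifth, with stable TCOs \emph{outside} a stable LR, is possible only in non-circular spacetimes.

\section{Epicyclic frequencies, curvature and energy conditions}\label{S4}

No field equations have been used so far. From now on, the energy-momentum tensor is identified with the Einstein tensor. The NEC (SEC) then states that $R_{\mu\nu}v^\mu v^\nu\geq0$ for all null (timelike) $v$.

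Like every Killing field, $k$ satisfies
\begin{equation}\label{killing}
\tfrac12\nabla_\mu\nabla_\nu\beta=R_{\mu\rho\nu\sigma}k^\rho k^\sigma-\nabla_\mu k_\rho\nabla_\nu k^\rho~.
\end{equation}
The one-form dual to $k$ is $\gamma_{AB}k^B\vartheta^A$. At the orbit, its exterior derivative is $q_{aA}\,dx^a\wedge\vartheta^A+p_A\,d\vartheta^A$. In the coframe $(\vartheta^A,dx^a)$, the only non-zero components of $\nabla k$ are therefore
\begin{equation}\label{dk}
\nabla_ak_A=-\nabla_Ak_a=\tfrac12q_{aA}~,\qquad\nabla_ak_b=-W_{ab}~.
\end{equation}
By Eq.~\eqref{qq}, $\nabla_\mu k_\nu\nabla^\mu k^\nu=\beta|c|^2/(2B)+W_{ab}W^{ab}$. Also, $\Box\beta=h^{ab}\partial_a\partial_b\beta$ at a critical point of $\beta$. Taking the traces of Eqs.~\eqref{killing} and~\eqref{M}, we arrive at
\begin{equation}\label{trace}
\tr M+W_{ab}W^{ab}=\tau~,\qquad \tau\equiv R_{\mu\nu}k^\mu k^\nu+\frac{\beta\,|c|^2}{2B}~.
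\end{equation}
Eqs.~\eqref{lin}, \eqref{M} and~\eqref{trace} hold for every $n$. Since $\beta\geq0$, we have $\tau\geq0$ at a LR under the NEC, and at a TCO under the SEC.

For $n=2$, Eq.~\eqref{trace} reads $\lambda_1+\lambda_2=\tau-2w^2$. Inserting this in Eq.~\eqref{vieta} gives two identities,
\begin{align}
\nu_+^2+\nu_-^2&=\tau+2w^2=R_{tt}+2\Omega R_{t\varphi}+\Omega^2R_{\varphi\varphi}+\frac{\beta|c|^2}{2B}+2w^2~,\label{sum}\\
(\nu_+^2-\nu_-^2)^2&=(\tau+2w^2)^2-4\lambda_1\lambda_2=(\lambda_1-\lambda_2)^2+8w^2\tau~.\label{disc}
\end{align}
The first contains the sum rules of~\cite{Vieira,Delgado}. By itself it does not exclude full instability, since $\nu_\pm^2$ could be complex conjugates with a positive sum. The second closes this gap. Its algebraic form is familiar from Brouwer's problem of a particle in a rotating vessel~\cite{Kirillov}. What gravity adds is the sign of $\tau$.

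\subsection{Objects obeying the NEC or the SEC}

Let $\tau\geq0$. By Eq.~\eqref{disc}, the $\nu_\pm^2$ are real, and we order them as $\nu_+^2\geq\nu_-^2$. By Eq.~\eqref{sum}, $\nu_+^2\geq|\nu_-^2|$. By Eq.~\eqref{vieta}, $\nu_-^2<0$ if and only if $\det M<0$.

If $\det M>0$, both squares are positive, and all solutions are bounded when they are distinct. They coincide only if $\lambda_1=\lambda_2$ and $w^2\tau=0$. For $w=0$, this is an isotropic oscillator, which is again stable. For $w\neq0$, it requires $\tau=0$ and $M_{ab}=-w^2\delta_{ab}$. Then $\xi=e^{-Wt}(\xi_0+\xi_1t)$ grows linearly. This proves our main result.

\begin{result}\label{R2}
Consider a LR at which the NEC holds, or a TCO at which the SEC holds, in any four-dimensional spacetime of the form \eqref{region}--\eqref{metric}. Its squared epicyclic frequencies are real,
\begin{equation}\label{freq}
\nu_\pm^2=\frac\tau2+w^2\pm\frac12\sqrt{(\lambda_1-\lambda_2)^2+8w^2\tau}~,
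\end{equation}
and satisfy $\nu_+^2\geq|\nu_-^2|$. In particular, the orbit is never fully unstable. It is spectrally stable if and only if $\det M\geq0$. If $\det M>0$, it is linearly stable, whether it is a minimum or a maximum of the potential, with the single exception $M_{ab}=-w^2\delta_{ab}$.
\end{result}

The hypothesis $\tau\geq0$ is sharp. If $\lambda_1=\lambda_2$, Eqs.~\eqref{sum} and~\eqref{disc} show that any negative $\tau$ makes the orbit fully unstable.

\subsection{Light-rings and Ricci-flat regions}

At a LR, Eqs.~\eqref{qq}, \eqref{killing} and~\eqref{dk} give $M_{ab}=R_{a\mu b\nu}k^\mu k^\nu-w^2\delta_{ab}$. The first term is the optical tidal matrix, with eigenvalues $\Phi_{00}\pm|\Psi_0|$, where $\Phi_{00}=\frac12R_{\mu\nu}k^\mu k^\nu$. Eq.~\eqref{freq} becomes
\begin{equation}
\nu_\pm^2=\Phi_{00}+w^2\pm\sqrt{|\Psi_0|^2+4w^2\Phi_{00}}~.
\end{equation}
Under the NEC, a non-degenerate LR is thus spectrally stable if and only if
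\begin{equation}
|\Phi_{00}-w^2|>|\Psi_0|~.
\end{equation}
For $w=0$, this is the criterion of~\cite{Shipley}. The exception in Result~\ref{R2} is a LR whose tidal matrix vanishes, that is, one which violates the null generic condition.

In a Ricci-flat region, $\nu_\pm^2=w^2\pm|\Psi_0|$. If the region is connected and meets the axis, it is circular (Theorem 7.1.1 of~\cite{Wald}), and we recover the relation $\nu_+^2+\nu_-^2=0$ of~\cite{Delgado}.

\subsection{Arbitrary dimension}\label{S43}

Set $D=d/dt+W$ and $K=M-W^2$. For any $n$, Eqs.~\eqref{lin} and~\eqref{trace} become
\begin{equation}
D^2\xi+K\xi=0~,\qquad \tr K=\tau~.
\end{equation}
For $n\geq3$, the condition $\tau\geq0$ no longer makes $\nu^2$ real. For example, $K=\diag(-1,-1,2)$, with $W$ a rotation at rate $w$ in the first two directions, has the frequencies $\pm w\pm i$. We therefore use a different argument, based on the matrix Riccati technique of spectral theory~\cite{KS}.

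The frequencies are the roots of $\det[K+(W+i\nu)^2]$. Transposition and complex conjugation show that the roots are symmetric under $\nu\to-\nu$ and $\nu\to-\bar\nu$.

Replace $K$ by $K+i\epsilon$, with $\epsilon>0$. The first symmetry remains. There are now no real roots, because $K+(W+i\nu)^2$ is Hermitian for real $\nu$. Hence there are $n$ roots $\nu_j$ with $\im\nu_j>0$, and an $n$-dimensional space of solutions that decay exponentially as $t\to+\infty$.

For two such solutions, $\xi^TD\eta-\eta^TD\xi$ is constant, hence zero. Also, $\frac{d}{dt}\im(\xi^\dagger D\xi)=-\epsilon|\xi|^2$, so
\begin{equation}
\im(\xi^\dagger D\xi)\big|_{t=0}=\epsilon\int_0^\infty|\xi|^2\,dt~.
\end{equation}
A decaying solution is therefore determined by $\xi(0)$. By time translation invariance, all of them obey $D\xi=U\xi$ for one constant matrix $U$. The two identities above show that $U=U_1+iU_2$, with $U_1,U_2$ real symmetric and $U_2>0$.

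Substitution in the equation of motion gives $U^2+[W,U]+K+i\epsilon=0$. The real part of its trace is
\begin{equation}
\tau+\tr U_1^2=\tr U_2^2\leq(\tr U_2)^2~.
\end{equation}
Since $\dot\xi=(U-W)\xi$, the eigenvalues of $U-W$ are the $i\nu_j$, and so $\tr U_2=\sum_j\re\nu_j$. The Hermitian part of $U-W$ is $U_1$. In a unitary basis where $U-W$ is triangular, the diagonal entries of $U_1$ are $-\im\nu_j$, and so $\sum_j(\im\nu_j)^2\leq\tr U_1^2$. Altogether,
\[
\tau+\sum_j(\im\nu_j)^2\leq\Big(\sum_j\re\nu_j\Big)^2~.
\]
Let $\epsilon\to0$ along a sequence for which the $\nu_j$ converge. The limits consist of one root from each real pair and all the roots in the open upper half-plane. The real parts of the latter cancel, by the symmetry $\nu\to-\bar\nu$. We conclude as follows.

\begin{result}\label{R3}
In any dimension, the modes $\pm\nu_1,\dots,\pm\nu_n$ of a LR or a TCO satisfy
\begin{equation}
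R_{\mu\nu}k^\mu k^\nu+\frac{\beta|c|^2}{2B}+\sum_{j=1}^n(\im\nu_j)^2\;\leq\;\Big(\sum_{\nu_j\in\mathbb{R}}|\nu_j|\Big)^2~.
\end{equation}
In particular, a fully unstable LR violates the NEC, and a fully unstable TCO violates the SEC.
\end{result}

Equality holds in every dimension for the Schwarzschild LR, with flat extra directions added to the metric.

\section{Horizonless objects}\label{S5}

\subsection{Existence of a stable light-ring}

By a \emph{regular horizonless object} we mean a smooth metric on $\mathbb{R}\times\mathbb{R}^3$, invariant under time translations and under rotations about the $z$-axis. We require Eq.~\eqref{region} off the axis and $g_{tt}<0$ on it. At infinity, the Cartesian components must tend to those of flat spacetime, with derivatives of order $o(1/r)$.

The topological count of~\cite{CBH} does not need circularity, as we now check. Use cylindrical coordinates $(\rho,z)$ on the half-plane $\varphi=0$. There $\partial_\varphi=\rho\,\partial_2$, where $\partial_2$ is the second Cartesian direction. Thus
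\begin{equation}
\pm H_\pm=\frac{f_\pm}{\rho}~,\qquad f_\pm=\frac{\mp g_{t2}+\sqrt{g_{t2}^2-g_{tt}g_{22}}}{g_{22}}~.
\end{equation}
On the axis, rotational invariance and the signature give $g_{t2}=0$ and $g_{22}>0$. So $f_\pm$ is smooth and positive there. At infinity, $f_\pm\to1$ and $\rho\,\partial_\rho f_\pm\to0$.

The vector field $\rho^2\nabla(\pm H_\pm)=(\rho\,\partial_\rho f_\pm-f_\pm,\;\rho\,\partial_zf_\pm)$ therefore has a negative first component on the axis and at large distances. Its winding number around a large half-disc is zero. Its zeros are the LRs, and by Eq.~\eqref{MLR} a non-degenerate one has index $\operatorname{sign}\det M$. Hence the LRs cannot all be saddles. If all are non-degenerate, saddles and extrema are equally many. Results~\ref{R1} and~\ref{R2} now give the following.

\begin{result}\label{R4}
Let a regular horizonless object, circular or not, obey the NEC. If it has a LR, then it has a spectrally stable LR with the same sense of rotation. If all LRs of that sense are non-degenerate, exactly half of them are spectrally stable. Each of these with non-zero tidal matrix is linearly stable, and is the endpoint of a family of linearly stable TCOs.
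\end{result}

\subsection{An object whose light-rings are a saddle and a maximum}

In the circular case, the stable LR is a potential minimum. We now build, in four steps, an object that obeys the energy conditions and has no such minimum. All metrics below have the form
\begin{equation}\label{ansatz}
ds^2=\frac{2\sqrt B}{H_+-H_-}\,(d\varphi+\mathcal{A}-H_+dt)(d\varphi+\mathcal{A}-H_-dt)+h~,
\end{equation}
where $\mathcal{A}=\mathcal{A}_adx^a$. The function $B$ is never changed.

We say that the \emph{strict energy conditions} hold at a point if
\begin{equation}\label{strict}
R_{\mu\nu}v^\mu v^\nu>0~,\qquad G_{\mu\nu}v^\mu v'^\nu>0~,
\end{equation}
for all non-zero future causal vectors $v,v'$. These imply the strong and dominant conditions, and hence the weak and null ones. On a compact set, they survive any $C^2$-small change of the metric.

\paragraph{Step 1: the background.}
Take an Einstein cluster~\cite{Einstein},
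\begin{equation}
ds^2=-N^2dt^2+\frac{dr^2}{1-2m/r}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)~,\qquad\frac{N'}{N}=\frac{m}{r(r-2m)}~.
\end{equation}
Choose $m(r)$ smooth, non-decreasing, zero near $r=0$ and constant for large $r$. Require $m/r\leq1/3$, with equality exactly on a closed interval $I$ having $r=1$ in its interior.

The energy density is proportional to $m'/r^2$, and the radial pressure vanishes. The ratio of tangential pressure to density is $m/[2(r-2m)]\leq1/2$. So Eq.~\eqref{strict} holds where $m'>0$, in particular on $I$, and the spacetime is empty elsewhere.

Here $\pm H_\pm=H_0\equiv N/(r\sin\theta)$. We have $\partial_r\ln H_0=(3m-r)/[r(r-2m)]\leq0$, so the critical set of $H_0$ is the segment $\Sigma=\{r\in I,\ \theta=\pi/2\}$. Rescale $t$ so that $N=r$ on $I$. This constant rescaling can be undone at the end.

Define coordinates $(x,y)$ by $x=\sqrt3\,(r-1)$ and $1/\sin\theta=1+y^2/2$, where $y$ has the sign of $\theta-\pi/2$. Near the point $P=(0,0)$ we have $H_0=1+y^2/2$. At $P$ the metric is $-dt^2+d\varphi^2+dx^2+dy^2$.

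\paragraph{Step 2: adding a twist.}
Let $f$ be smooth, compactly supported in $\{m'>0,\ \sin\theta>0\}$, and equal to $-x$ near $\Sigma$. For all small $\mu_0>0$,
\begin{equation}\label{tilt}
H_0+\mu_0f\quad\text{has no critical points.}
\end{equation}
Indeed, its radial derivative is negative near $\Sigma$, while $|\nabla H_0|$ has a positive lower bound on the rest of the support of $f$.

Set $H_+=H_0$, $H_-=-(H_0+\mu_0f)$ and $\mathcal{A}=2w_0f\,dy$. Fix $\mu_0,w_0>0$ so small that Eq.~\eqref{strict} still holds on the support of $f$, $\partial_t$ is timelike, and the slices of constant $t$ are spacelike. Call this metric $g^{(0)}$. Its value at $P$ is unchanged.

The point $P$ is a degenerate LR of $g^{(0)}$, with $k=\partial_t+\partial_\varphi$, $M=\diag(0,1)$ and $w=w_0$. By Eq.~\eqref{trace}, the Ricci tensor $R^{(0)}$ at $P$ obeys
\begin{equation}\label{R0}
R^{(0)}(k,k)=1+2w_0^2~.
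\end{equation}

\paragraph{Step 3: the profile of the potential.}
We work in an auxiliary plane $(X,Y)$, with flat Laplacian $\Delta$ and radius $\varrho$. We shall flatten the bottom of the valley $Y^2/2$ and place a low hill on it.

Let $u_0(Y)$ be smooth, even and convex, zero on $[-1,1]$, and equal to $Y^2/2$ for large $|Y|$. To obtain it, let the non-decreasing function $u_0'$ exceed $Y$ on an intermediate interval, so that $\int_0^\infty(u_0'-Y)\,dY=0$. Let $\chi$ be a smooth compactly supported cut-off, with $0\leq\chi\leq1$ and $\chi=1$ on $[-1,1]$. Put
\begin{equation}
u=\chi(X/\ell)\,u_0(Y)+[1-\chi(X/\ell)]\,Y^2/2~.
\end{equation}
Since $\partial_Y^2u\geq0$ and $\partial_X^2u=\mathcal{O}(\ell^{-2})$ uniformly, we can fix $\ell\geq1$ such that $\Delta u\geq-w_0^2$. Note that $u=0$ for $\varrho\leq1$.

The derivative $\partial_Yu$ vanishes only where $Y=0$, or where $\chi=1$ and $u_0'=0$. In both cases $\partial_Xu=0$. Hence $u-\mu X$ has no critical points for any $\mu\neq0$.

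For the hill, take $b=\int_\varrho^\infty j(\varrho')\,d\varrho'$, where $j$ is smooth and
\[
j(\varrho)=\varrho\ \text{ on }[0,\tfrac14]~,\qquad 0<j'\leq1\ \text{ on }(0,\tfrac12)~,\qquad j'<0\ \text{ on }(\tfrac12,1)~,\qquad j=0\ \text{ on }[1,\infty)~.
\]
Then $\Delta b=-j'-j/\varrho\geq-2$. For a parameter $s$, define
\begin{equation}
\psi=u-\tfrac12Y^2+s\,b~,\qquad s\in J\equiv\big[\tfrac34w_0^2,\tfrac{24}{25}w_0^2\big]~,\qquad\mu=\tfrac1{10}w_0^2~.
\end{equation}
The function $\psi$ has compact support. Treating $\varrho\leq1$ and $\varrho\geq1$ separately, we find
\begin{equation}\label{margin}
1+2w_0^2+\Delta\psi=2w_0^2+\Delta u+s\,\Delta b\geq\tfrac{2}{25}w_0^2~.
\end{equation}

The critical points of $u+sb-\mu X$ lie in $\varrho<1$. They are the points $(-\varrho,0)$ with $s\,j(\varrho)=\mu$, and the Hessian there is $-s\diag(j',j/\varrho)$. Since $\mu/s<1/4$, there are exactly two. One is a maximum, at $\varrho=\mu/s$, with Hessian $-s\,\delta_{ab}$. The other is a non-degenerate saddle, with $\varrho\in(\frac12,1)$.

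\paragraph{Step 4: keeping the energy conditions.}
We insert this profile at a small scale $\delta$, with $(X,Y)=(x,y)/\delta$. At the same time we concentrate matter on it, taken from a much wider surrounding region. The idea is in the spirit of the local flexibility lemma~\cite{BH}, but a direct construction is needed to control all the LRs. Keeping $B$ and $\mathcal{A}$ fixed, set
\begin{equation}\label{final}
H_+=H_0+\delta\mu f+\delta^2\psi(X,Y)~,\qquad H_-=-H_0-\mu_0f-\delta^2\zeta(X,Y)~,\qquad h=[1-2\delta^2\zeta(X,Y)]\,h^{(0)}~.
\end{equation}
The smooth, compactly supported function $\zeta$ is chosen below, independently of $\delta$ and $s$.

Outside the supports of $\psi$ and $\zeta$, this metric differs from $g^{(0)}$ only on the support of $f$, and by $\mathcal{O}(\delta)$ in $C^2$. The energy conditions therefore hold there for small $\delta$.

Inside those supports, let $\alpha_\pm=dt\pm d\varphi$. Varying Eq.~\eqref{ansatz} at $P$ shows that the metric differs from $g^{(0)}$ by $\delta^2e(X,Y)$, up to terms that are $\mathcal{O}(\delta)$ in $C^2$, where
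\[
e=-\tfrac12\psi\,\alpha_+^2-\tfrac12\zeta\,\alpha_-^2-2\zeta\,(dx^2+dy^2)~.
\]
Only the second derivatives of $\delta^2e$ survive as $\delta\to0$. They add $\frac12(\partial^\rho\partial_\mu e_{\rho\nu}+\partial^\rho\partial_\nu e_{\rho\mu}-\Delta e_{\mu\nu}-\partial_\mu\partial_\nu e^\rho{}_\rho)$ to the Ricci tensor, with derivatives taken in $(X,Y)$. Uniformly in $(X,Y)$ and $s$, we obtain
\begin{equation}\label{riclim}
\mathrm{Ric}=R^{(0)}+\tfrac14\Delta\psi\;\alpha_+^2+\Delta\zeta\;S+\mathcal{O}(\delta)~,\qquad S\equiv\tfrac14\alpha_-^2+dx^2+dy^2~.
\end{equation}
The trace reverse of $S$, which is its contribution to the Einstein tensor, is $\bar S=\frac14\alpha_-^2+\alpha_+\alpha_-$.

Normalise future causal vectors at $P$ by $v^t=1$, so that they form a compact set. On this set $\alpha_\pm(v)\geq0$, and $\alpha_-(v)=0$ only for $v=k$. It follows that $S(v,v)\geq0$, with equality only for $v=k$. Likewise $\bar S(v,v')\geq0$, with equality only for $v=v'=k$.

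For $v=v'=k$, the first two terms of Eq.~\eqref{riclim} contribute $1+2w_0^2+\Delta\psi$ to both inequalities~\eqref{strict}, by Eq.~\eqref{R0}. This is positive, by Eq.~\eqref{margin}. By compactness, there is $\Lambda>0$ such that the limit tensor in Eq.~\eqref{riclim} obeys Eq.~\eqref{strict} wherever $\Delta\zeta\geq\Lambda$, for all $s\in J$. Since $R^{(0)}$ obeys Eq.~\eqref{strict}, there is also $\epsilon>0$ such that $\Delta\zeta\geq-\epsilon$ suffices outside the support of $\psi$.

Now choose a smooth, radial, compactly supported function with zero integral, which equals $\Lambda$ on a disc containing the support of $\psi$ and is everywhere at least $-\epsilon$. This is possible if its negative part is spread over a wide annulus. By Gauss's law, it is the Laplacian of a smooth, radial, compactly supported function, which we take as $\zeta$. The limit tensors in Eq.~\eqref{riclim} form a compact set on which Eq.~\eqref{strict} holds. Hence, for small $\delta$ and all $s\in J$, the metric~\eqref{final} obeys the energy conditions everywhere.

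\medskip
It remains to count the LRs. The change in $H_-$ has compact support and is $\mathcal{O}(\delta)$ in $C^1$, so $H_-$ still has no critical points. Outside the support of $\psi$, neither has $H_+$, by Eq.~\eqref{tilt} with $\delta\mu$ in place of $\mu_0$. On that support,
\[
H_+=1+\delta^2\,(u+sb-\mu X)~.
\]
By Step 3, there are exactly two LRs, a saddle and a maximum.

At the maximum, $M_{ab}\to-s\,\delta_{ab}$ and $w\to w_0$ as $\delta\to0$. Therefore, uniformly in $s\in J$,
\begin{equation}\label{limfreq}
\nu_\pm\to w_0\pm\sqrt{w_0^2-s}~.
\end{equation}
The maximum is linearly stable. Since $B=r^4\sin^2\theta$ near $P$, we have $\nabla B\neq0$, and the fifth structure of Result~\ref{R1} is realised.

\subsection{Non-linear instability}

The limit of $\nu_+/\nu_-$ in Eq.~\eqref{limfreq} is $3$ at one end of $J$ and $3/2$ at the other. Fix $\delta$ small. By continuity, we can choose $s$ such that $\nu_+=2\nu_-$ exactly. This resonance is known to destabilise indefinite Hamiltonians~\cite{Markeev}. We include the short proof.

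Scale the null momenta so that $L=1$. The evolution in $t$ is generated by the function $E(x^a,p_a)$ obtained by setting the Hamiltonian~\eqref{ham} to zero,
\begin{equation}
(E-H_+)(E-H_-)=\tfrac12\sqrt B\,(H_+-H_-)\,|p-\mathcal{A}|_h^2~.
\end{equation}
Near the LR, $E=H_++\frac12\sqrt B\,|p-\mathcal{A}|_h^2+\mathcal{O}(|p-\mathcal{A}|^4)$. By Lyapunov stability of a LR we mean that of the corresponding equilibrium of this system.

At the maximum, where $E=E_0$, the quadratic part of $E$ has signature $(+,+,-,-)$. There are therefore linear complex canonical coordinates, with $\dot z_j=-i\,\partial E/\partial\bar z_j$, in which it equals $\nu\,(2|z_1|^2-|z_2|^2)$, with $\nu$ real and non-zero. The only resonant cubic monomials are $z_1z_2^2$ and its conjugate. One Birkhoff transformation removes the others and leaves the coefficient $\kappa$ of $z_1z_2^2$ unchanged:
\begin{equation}\label{normal}
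E-E_0=\nu\,(2|z_1|^2-|z_2|^2)+2\re(\kappa\,z_1z_2^2)+\mathcal{O}(|z|^4)~.
\end{equation}

We can arrange that $\kappa\neq0$. In the linear coordinates, the displacement is $\xi=2\re(e_1z_1+e_2z_2)$. The vectors $e_1,e_2\in\mathbb{C}^2$ are non-zero, since a solution with $\xi\equiv0$ is trivial. Choose a real covector $l$ with $l(e_1)\neq0$ and $l(e_2)\neq0$. If $\kappa=0$, add $\eta\,l(\xi)^3$ to $H_+$, cut off near the maximum. This leaves the frequencies unchanged and shifts $\kappa$ by $3\eta\,l(e_1)\,l(e_2)^2$. For small $\eta\neq0$, it preserves the energy conditions and the number and type of the LRs. After rotating the phase of $z_1$, we have $\kappa>0$.

Let $Q=-\im(z_1z_2^2)$. Hamilton's equations for Eq.~\eqref{normal} give
\begin{equation}
\dot Q=\kappa\,|z_2|^2\,(|z_2|^2+4|z_1|^2)+\mathcal{O}(|z|^5)~.
\end{equation}
On the level $E=E_0$ we have $|z_2|^2=2|z_1|^2+\mathcal{O}(|z|^3)$. Hence $\dot Q\geq\kappa|z|^4/4$ on that level, inside a fixed small ball.

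The level contains points with $Q>0$ arbitrarily close to the origin. To see this, fix phases for which $Q>0$, fix a small $|z_1|$, and note that $E-E_0$ changes sign as $|z_2|$ runs from $|z_1|$ to $2|z_1|$. Along the orbit of such a point, $|z|^3\geq Q\geq Q(0)$, so $\dot Q$ has a positive lower bound while the orbit stays in the ball. Since $Q$ is bounded in the ball, the orbit must leave it. The maximum is thus Lyapunov unstable. So is the saddle, which has an exponentially growing mode. We have proved the following.

\begin{result}\label{R5}
There is a regular horizonless object, with no ergoregion and an exactly Schwarzschild exterior, that obeys the null, weak, strong and dominant energy conditions and has exactly two LRs. They are a non-degenerate saddle and a non-degenerate maximum of the potential. The maximum is linearly stable, but both LRs are Lyapunov unstable.
\end{result}

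No circular spacetime has these properties. There, the non-degenerate extremum is a minimum~\cite{CBH}, which is Lyapunov stable by conservation of $E$.

\section{Conclusions and outlook}\label{S6}

We have extended the analysis of~\cite{Delgado} to stationary, axisymmetric spacetimes with neither $\mathbb{Z}_2$ symmetry nor circularity. A non-degenerate LR still controls the TCOs near it, and a fifth structure joins the four known ones.

In circular spacetimes, the energy conditions exclude both maxima of the potential and fully unstable orbits, because the two notions coincide. In general they differ, and only the second exclusion survives. It holds in every dimension. In four dimensions, the energy conditions further make every extremum of the potential spectrally stable. For horizonless objects, the theorem of~\cite{CBH} thus remains true as a statement about frequencies, but fails as a statement about potential wells or Lyapunov stability.

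Some limits of Result~\ref{R5} should be noted. Its matter is defined by the Einstein tensor, and not by a Lagrangian. The absence of a minimum persists under small stationary, axisymmetric changes of the metric on the support of $f$, but our proof of non-linear instability needs one parameter to be tuned. The result concerns LRs only, and makes no claim about other trapped null geodesics or about the stability of the spacetime. It would be interesting to know whether LRs at a maximum of the potential arise in fluid stars with meridional currents, and how waves behave near them.

\end{document}
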